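\documentclass[twoside]{elsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\begin{frontmatter}
\title{Memory in Log--Stable Volatility: a Minimax Study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the memory exponent of intraday volatility can be measured when volatility has a daily period, log--stable tails of index $1<\delta<2$, and unknown short--range dynamics. We first show that fluctuation analysis of the raw volatility can return $1/2$ whatever the memory. We then estimate the exponent from the relaxation that follows the largest volatility jump. With $n$ time windows, the error is of order $n^{-2s/[\delta(2s+1)]}$ if the short--range response decays like $j^{-1-s}$, $s\ge1$, and of order $n^{-1/\delta}\sqrt{\log n}$ if it decays exponentially. Matching lower bounds hold even if the whole price path is observed. Both rates beat the optimal Gaussian rates. The second also beats the parametric Whittle rate for infinite--variance fractional ARIMA series.
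\end{abstract}

\begin{keyword}
Stochastic volatility; long memory; stable distributions; minimax estimation; econophysics
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper concerns the measurement of long--range dependence in heavy--tailed volatility. Raberto, Scalas, Cuniberti and Riani \cite{RSCR} reported three properties of hourly MIB30 volatility: a daily period, a log--stable distribution with index $\delta=1.6$, and a fluctuation exponent $z=0.72\pm0.10$, which became $0.76\pm0.10$ after removal of the period. Their error bars rest on a Gaussian assumption. We ask how well $z$ can be measured when the three properties hold together.

For finite variance the answer is known in terms of the memory parameter $d=z-1/2$. The optimal error is $n^{-s/(2s+1)}$ for short--range dynamics of smoothness $s$, and $(\log n/n)^{1/2}$ over analytic classes containing the fractional ARIMA models \cite{GRS,IMS}. Estimation from noisy volatility proxies is treated in \cite{HMS}; see \cite{Review} for a recent survey of volatility models. For infinite variance, there are consistent semiparametric estimators \cite{Peng}, and wavelet and power--variation estimators with errors of order $n^{-1/2}$ at best \cite{ST,MOP}. The fastest rate for $d$ known to us is $(\log n/n)^{1/\delta}$. It is due to Kokoszka and Taqqu \cite{KT}, and requires a correctly specified fractional ARIMA model observed without noise. We know of no earlier determination of the optimal semiparametric rate for infinite variance.

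Here we prove that the optimal rates are the Gaussian ones with $n$ replaced by $n^{2/\delta}$:
\begin{center}
\begin{tabular}{lll}
\hline
Short--range response & Finite variance & Tail index $\delta$ (this paper)\\
\hline
$j^{-1-s}$, $s\ge1$ & $n^{-s/(2s+1)}$ & $n^{-2s/[\delta(2s+1)]}$\\
exponential & $n^{-1/2}\sqrt{\log n}$ & $n^{-1/\delta}\sqrt{\log n}$\\
\hline
\end{tabular}
\end{center}
Two earlier ideas lie behind the estimator. In finite autoregressions, robust scores exploit large shocks to reach the rate $n^{-1/\delta}$ \cite{DKL,ACD}. In econophysics, the relaxation after a crash has been measured and related to volatility memory \cite{LM,SMM,Weber}.

Section 2 sets out the model. Section 3 contains the results and their proofs, and section 4 discusses their scope. No data or simulations are used.

\section{Theory}

We take the time window as the unit of time, with $p$ windows per day ($p=7$ in \cite{RSCR}). As in long--memory stochastic volatility models \cite{BCL}, drift and volatility are constant within a window:
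\begin{equation}
dP(t)=\mu_iP(t)\,dt+\sigma_iP(t)\,dW(t),\qquad i-1<t\le i,
\end{equation}
\begin{equation}\label{model}
\log\sigma_i=m_i+X_i,\qquad X_i=(1-B)^{-d}a(B)Z_i=\sum_{j\ge0}\psi_jZ_{i-j}.
\end{equation}
Here $W$ is a Brownian motion, $m_i$ is an unknown sequence of period $p$, and $B$ is the backward shift. The unknown filter $a(B)=\sum_{j\ge0}a_jB^j$ describes the short--range dynamics, including any intraday crossover. For finite--variance shocks the walk built from $X$ has fluctuation exponent $z=d+1/2$, and we keep this as the definition of $z$.

Fix $1<\delta<2$, $0<D<1-1/\delta$, $K>1$, and one of the envelopes
\[
\omega_j=(1+j)^{-1-s}\quad(s\ge1),\qquad\text{or}\qquad\omega_j=\exp(-\lambda j)\quad(\lambda>0).
\]
The class $\mathcal C$ consists of the models with the following properties.
\begin{itemize}
\item[(A1)] The $Z_i$ are i.i.d.\ with mean zero, and $K^{-1}x^{-\delta}\le\Pr(|Z_i|>x)\le Kx^{-\delta}$ for $x\ge1$.
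\item[(A2)] $0\le d\le D$, $a_0=1$, $|a_j|\le K\omega_j$ and $|a(1)|\ge1/K$.
\item[(A3)] The sequence $Z$ is independent of the Brownian bridges of $W$ over the windows.
\end{itemize}
Every centred $\delta$--stable law, symmetric or skewed, satisfies (A1) for large $K$, and makes $\sigma_i$ exactly log--stable. Condition (A3) permits leverage, since $Z_{i+1}$ may depend on $W(i)-W(i-1)$.

As in \cite{RSCR}, we observe the sample standard deviation $\overline\sigma(i)$ of $N\ge2$ equally spaced log--returns in window $i$. The drift cancels, so
\begin{equation}\label{obs}
Y_i:=\log\overline\sigma(i)=m_i+X_i+\xi_i,\qquad i=1,\dots,n.
\end{equation}
Up to an additive constant, $\xi_i$ is half the logarithm of a $\chi^2_{N-1}$ variable determined by the $i$th bridge. Thus the $\xi_i$ are i.i.d., have finite variance, and are independent of $Z$.

Put $u=n^{1/\delta}$, which is the order of the largest shock, and define
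\begin{equation}\label{rate}
J_n=\min\{J\ge1:\ u\,\omega_J\sqrt J\le1\},\qquad r_n=\sqrt{J_n}/u.
\end{equation}
For the two envelopes, $J_n\asymp u^{2/(2s+1)}$ and $J_n\asymp\log n$ respectively, so $r_n$ has the order shown in the table. In both cases $c\log n\le J_n\le Cu^{2/3}$. Positive constants $c,C$ may change from line to line. In statements about $\mathcal C$, all constants and order symbols are uniform over $\mathcal C$.

For $|e|\le1/2$ write $(1-B)^{-e}=\sum_jw_j(e)B^j$. Then $w_0=1$ and
\begin{equation}\label{w}
w_j(e)=\frac ej\prod_{i=1}^{j-1}\Bigl(1+\frac ei\Bigr),\qquad |w_j(e)|\asymp|e|j^{e-1}\qquad(j\ge1).
\end{equation}
For $0\le\theta\le1/2$ the numbers $w_j(-\theta)$, $j\ge1$, are nonpositive, increase to zero, and have absolute sum at most one. The product in (\ref{w}) is then at most $j^{-\theta}$, whence
\begin{equation}\label{wneg}
|w_j(-\theta)|\le\theta j^{-1-\theta},\qquad
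|\partial_\theta w_j(-\theta)|\le Cj^{-1-\theta}(1+\theta\log j)\le C/j.
\end{equation}

\begin{lemma}\label{Lcoef}
For $|e|\le1/2$ and $j\ge1$, the coefficients of $(1-B)^{-e}a(B)$ satisfy
\[
g_j(e)=a_j+w_j(e)\bigl[a(1)+O(j^{-1/2})\bigr].
\]
In particular, $|\psi_j|\le C(1+j)^{D-1}$.
\end{lemma}

\noindent{\em Proof.} We have $g_j(e)-a_j=\sum_{k<j}a_kw_{j-k}(e)$ and $|a_k|\le C(1+k)^{-2}$. For $k\le j/2$, eq.~(\ref{w}) gives $w_{j-k}(e)=w_j(e)[1+O(k/j)]$. These terms therefore sum to $w_j(e)[a(1)+O(j^{-1}\log(1+j))]$. The remaining terms are bounded by
\[
Cj^{-2}|e|\sum_{i=1}^ji^{e-1}\le C|e|j^{e-3/2}\sum_{i\ge1}i^{-3/2}\le C|w_j(e)|j^{-1/2}.\qquad\Box
\]

The next inequality is standard. With Lemma \ref{Lcoef}, it shows that the series in (\ref{model}) converges in $L^1$ and that $\EE|X_i|\le C$.

\begin{lemma}\label{Lsum}
Let $v_k$ be vectors in a Euclidean space of any dimension, with $\Sigma=\sum_k\|v_k\|^\delta<\infty$. Then
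\[
\Pr\Bigl(\Bigl\|\sum_kv_kZ_k\Bigr\|>x\Bigr)\le C\Sigma x^{-\delta},\qquad
\EE\Bigl\|\sum_kv_kZ_k\Bigr\|\le C\Sigma^{1/\delta}.
\]
\end{lemma}

\noindent{\em Proof.} It suffices to treat finite sums. Put $q=\Sigma x^{-\delta}$, and replace $Z_k$ by zero when $\|v_k\||Z_k|>x$. This changes the sum with probability at most $Kq$. By (A1), the new sum has a mean of norm at most $Cxq$ and total variance at most $Cx^2q$. Chebyshev's inequality gives the first bound if $Cq\le1/2$, and otherwise that bound is trivial. Integration over $x$ gives the second. $\Box$

\section{Analytical Study}

We begin with the outliers of the series, and show that each is produced by a single shock. Put $\ell=\lceil\log\log n\rceil$ and $L=\lfloor n/\log n\rfloor$. Let $k(t)$ maximize $|Z_k|$ over $t-\ell\le k\le t$. Define the largest deseasonalized jump,
\begin{equation}
M=\max_{2L\le t\le n-L}|Y_t-Y_{t-p}|,
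\end{equation}
and let $\tau$ be the first time at which it is attained.

\begin{lemma}\label{Lshock}
(i) If $|c_j|\le C(1+j)^{D-1}$, then
\[
\max_{1\le t\le n}\Bigl|\sum_{j\ge0}c_jZ_{t-j}-c_{t-k(t)}Z_{k(t)}\Bigr|=o_P(u).
\]
(ii) For every $\varepsilon>0$ there is $b>1$ such that, for large $n$, both $M$ and $|Z_{k(\tau)}|$ lie in $[u/b,bu]$ with probability at least $1-\varepsilon$.
\end{lemma}

\noindent{\em Proof.} By Lemma \ref{Lsum}, the probability that $|\sum_{j>\ell}c_jZ_{t-j}|>xu$ for some $1\le t\le n$ is at most $Cx^{-\delta}\sum_{j>\ell}|c_j|^\delta\to0$. Call a shock large if $|Z_k|>u/\ell^2$. The probability that two large shocks in $[1-\ell,n]$ lie within distance $\ell$ is $O(\ell^{1+4\delta}/n)$. When large shocks are isolated in this sense, the terms with $j\le\ell$, $j\ne t-k(t)$, contribute $O(u/\ell)$. This proves (i).

For (ii), apply (i) with $c_j=\psi_j-\psi_{j-p}$, where $\psi_j=0$ for $j<0$. Note that $c_0=1$ and $\max_{1\le t\le n}|\xi_t|=O_P(\sqrt n)=o_P(u)$. Let $k^*$ maximize $|Z_k|$ over $[2L,n-L]$. For fixed $x>0$ and large $n$, (A1) gives $\Pr(|Z_{k^*}|\le xu)\le\exp(-x^{-\delta}/2K)$. By isolation, $k(k^*)=k^*$ with probability tending to one. Hence
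\[
|Z_{k^*}|-o_P(u)\le M\le C|Z_{k(\tau)}|+o_P(u).
\]
Since $\max_{1\le k\le n}|Z_k|=O_P(u)$, (ii) follows. $\Box$

We turn to fluctuation analysis. In \cite{RSCR}, $F(t)$ is the empirical standard deviation of the sums of $t$ consecutive values of $\overline\sigma$, and $z$ is fitted from $F(t)\propto t^z$ over a fixed range of $t$. Applied to the raw volatility, this procedure is inconsistent under a log--stable law.

\begin{proposition}\label{Pfa}
Let $Z_i$ be symmetric $\delta$--stable, and let $0\le\psi_j\le\overline\psi<1$ for $j\ge1$; this holds for every $d\in[0,D]$ if $a(B)=1$. Then $F(t)/F(1)\to\sqrt t$ in probability for each fixed $t$. Thus the fitted exponent tends to $1/2$, whatever $d$ is.
\end{proposition}

\noindent{\em Proof.} Let $Z_{(1)}>Z_{(2)}$ be the two largest values of $Z_k$ on $[1-\ell,n]$, the first occurring at $k^*$. The pair $(Z_{(1)},Z_{(2)})/u$ converges in law to the two largest points of a Poisson process, which are positive and distinct \cite{Resnick}. With probability tending to one, $t\le k^*\le n-t$ and $k(k^*)=k^*$. Lemma \ref{Lshock}(i) then gives
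\[
Y_{k^*}=Z_{(1)}+o_P(u),\qquad
\max_{i\ne k^*}Y_i\le\max\{\overline\psi Z_{(1)},Z_{(2)}\}+o_P(u).
\]
The gap has order $u\gg\log n$, so $\sum_{i\ne k^*}\overline\sigma(i)=o_P(\overline\sigma(k^*))$. Exactly $t$ of the $n-t+1$ sums contain $\overline\sigma(k^*)$. Therefore $F(t)^2=\overline\sigma(k^*)^2(t/n)(1+o_P(1))$. $\Box$

The same outliers make a very accurate measurement possible. By Lemma \ref{Lcoef}, fractional differencing of order $\theta$ leaves a long tail in the response to a shock unless $\theta=d$. We therefore compare a stretch of the differenced series after the jump with a stretch before it. For $J$ in the grid $\{2p,4p,8p,\dots\}$ and $0\le\theta\le D$, let
\begin{equation}\label{U}
U_t(\theta)=\sum_{i=0}^Lw_i(-\theta)\,(Y_{t-i}-Y_{t-i-3J}),
\end{equation}
\begin{equation}\label{S}
S_{k,J}(\theta)=\bigl\langle\arctan U_{k+j}(\theta)-\arctan U_{k+j-3J}(\theta)\bigr\rangle,
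\end{equation}
where $\langle\cdot\rangle$ is the average over $J<j\le2J$. The daily pattern cancels exactly in (\ref{U}). Let $\widehat J$ be the smallest grid value with $M\omega_J\sqrt J\le1$. The estimator is
\begin{equation}\label{est}
\widehat d=\text{the smallest minimizer of }|S_{\tau,\widehat J}(\theta)|\text{ on }[0,D].
\end{equation}
It uses only $Y_1,\dots,Y_n$ when $5\widehat J\le L$; otherwise we set $\widehat d=0$. Its inputs are $p$, $D$ and $\omega$. It uses neither $\delta$ nor the law of the shocks.

\begin{theorem}\label{Tup}
For every $\varepsilon>0$ there is $C$ such that
\[
\limsup_{n\to\infty}\ \sup_{\mathcal C}\ \Pr\bigl(|\widehat d-d|>Cr_n\bigr)\le\varepsilon.
\]
\end{theorem}

The proof needs bounds on the fluctuations at a deterministic time.

\begin{lemma}\label{Lnoise}
For deterministic $k,t$, grid values $J\le Cu^{2/3}$, and $x\ge1$,
\begin{equation}\label{mom}
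\EE|U_t(d)|\le C,\quad\EE\sup_\theta|U_t(\theta)|\le C\ell,\quad
\EE\sup_\theta|\partial_\theta U_t(\theta)|\le C\log n,
\end{equation}
\begin{equation}\label{dev}
\Pr\bigl(|S_{k,J}(d)|>xJ^{-1/2}\bigr)\le C(x^{-2}+u/L).
\end{equation}
\end{lemma}

\noindent{\em Proof.} We have $\EE|Y_t-Y_{t-3J}|\le C$, and $\sup_\theta\theta j^{-1-\theta}\le1/(j\log j)$ for $j\ge2$. So (\ref{mom}) follows by summing (\ref{wneg}) over $j\le L$.

For (\ref{dev}), write $U_t(d)=U^\circ_t-Q_t$, where
\[
U_t^\circ=(1-B^{3J})\Bigl[a(B)Z_t+\sum_{i=0}^Lw_i(-d)\xi_{t-i}\Bigr],
\]
\[
Q_t=(1-B^{3J})\sum_{i>L}w_i(-d)X_{t-i}.
\]
By monotonicity of $w_i(-d)$, the coefficients of $(1-B)\sum_{i>L}w_i(-d)B^i$ have absolute sum $2|w_{L+1}(-d)|\le1/L$. Since $1-B^{3J}=(1-B)(1+\dots+B^{3J-1})$, we get $\EE|Q_t|\le CJ/L$.

For $U^\circ$ we use the coupling method of Wu \cite{Wu}. Write $U_t^\circ=\sum_i(\alpha_iZ_{t-i}+\beta_i\xi_{t-i})$. Then $\sum|\beta_i|\le4$ and $\sum|\alpha_i|^{\delta/2}\le C\sum(1+i)^{-\delta}\le C$. Let $\mathcal F_t$ be generated by the pairs $(Z_i,\xi_i)$, $i\le t$, and put
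\[
\Delta_{t,i}=\EE(\arctan U_t^\circ\mid\mathcal F_{t-i})-\EE(\arctan U_t^\circ\mid\mathcal F_{t-i-1}).
\]
By Jensen's inequality, $\|\Delta_{t,i}\|_2$ is at most the $L^2$ change in $\arctan U^\circ_t$ when $(Z_{t-i},\xi_{t-i})$ is replaced by an independent copy. By (A1), $\EE\min(\pi,|\alpha||Z-Z'|)^2\le C|\alpha|^\delta$. Thus $\|\Delta_{t,i}\|_2\le C(|\alpha_i|^{\delta/2}+|\beta_i|)$.

The sum $\sum_{i\ge0}\Delta_{t,i}$ is $\arctan U^\circ_t$ minus its mean, and for fixed $i$ the $\Delta_{t,i}$ are orthogonal. Hence an average of $J$ consecutive values of $\arctan U_t^\circ$ has standard deviation at most $CJ^{-1/2}$. By stationarity the two such averages in (\ref{S}) have the same mean. Chebyshev's inequality for these averages and Markov's inequality for $Q$ give the bound $C(x^{-2}+J^{3/2}/L)$, which implies (\ref{dev}). $\Box$

\medskip
\noindent{\em Proof of Theorem \ref{Tup}.}

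{\em Step 1: separating the shock from the noise.} Take $b$ from Lemma \ref{Lshock}(ii), with $\varepsilon/2$ in place of $\varepsilon$. Constants may now depend on $\varepsilon$. When $M\in[u/b,bu]$, the value $\widehat J$ lies in a deterministic set $\mathcal J$ of grid values of order $J_n$. The grid is dyadic, so $\mathcal J$ has bounded size. Also $5\max\mathcal J\le L$ for large $n$.

For each $k$, replace $Z_k$ by an independent copy $Z'_k$, and mark with a prime the quantities computed from the resulting series $Y'$. This series has the law of $Y$, and $(Y',Z_k')$ is independent of $Z_k$. Given $R\ge1$, call $(k,J)$ {\em good} if
\[
|Z_k'|\le R,\qquad|S'_{k,J}(d)|\le RJ^{-1/2},\qquad\langle|U'_{k+j}(d)|\rangle\le R,
\]
and if, on both stretches in (\ref{S}), the averages of $\sup_\theta|U'|$ and $\sup_\theta|\partial_\theta U'|$ are at most $\ell^2$ and $\log^2n$ respectively. By Lemma \ref{Lnoise}, a pair fails to be good with probability at most $C/R+o(1)$. By independence, the probability that some $(k,J)\in[1,n]\times\mathcal J$ fails while $|Z_k|\ge u/b$ is at most
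\begin{equation}\label{union}
n\,|\mathcal J|\,\frac{Kb^\delta}{n}\Bigl(\frac CR+o(1)\Bigr).
\end{equation}
Choose $R$ to make this smaller than $\varepsilon/2$. With probability at least $1-\varepsilon$, the pair $k=k(\tau)$, $J=\widehat J$ is then good, and $A=Z_k-Z_k'$ satisfies $|A|\asymp M\asymp u$. The rest of the proof is deterministic on this event.

{\em Step 2: the response to the shock.} Put $e=d-\theta$. Since $Y_t-Y'_t=A\psi_{t-k}$ and $2J\le L$, for $J<j\le2J$ we have
\[
U_{k+j}(\theta)=U'_{k+j}(\theta)+Ag_j(e),\qquad U_{k+j-3J}(\theta)=U'_{k+j-3J}(\theta).
\]
The choice of $\widehat J$ gives $|Aa_j|\le CM\omega_J\le CJ^{-1/2}$. Moving the origin from $\tau$ to $k$ changes (\ref{S}) by at most $2\pi\ell/J=o(J^{-1/2})$. Therefore, uniformly in $\theta$,
\begin{equation}\label{dec}
S_{\tau,J}(\theta)=\bigl\langle\arctan(U'_{k+j}(\theta)+y_j)-\arctan U'_{k+j-3J}(\theta)\bigr\rangle+O(J^{-1/2}),
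\end{equation}
where $y_j=A[g_j(e)-a_j]$. If $e=0$ then $y_j=0$, so
\begin{equation}\label{true}
|S_{\tau,J}(d)|\le CJ^{-1/2}.
\end{equation}
If $e\ne0$, Lemma \ref{Lcoef} shows that for large $n$ the $y_j$ share one sign and
\begin{equation}\label{sig}
|y_j|\ge c\,u|e|J^{e-1}.
\end{equation}

{\em Step 3: excluding wrong values.} We claim that, for all $\theta\in[0,D]$,
\begin{equation}\label{id}
|S_{\tau,J}(\theta)|\ge c\min\{|e|u/J,\ \ell^{-2}\}-CJ^{-1/2}.
\end{equation}
We take $y_j>0$, the other sign being symmetric. Put $\kappa=(1-2D)/6>0$.

Suppose first that $|e|\le u^{-\kappa}$, so that $J^e\ge1/2$ for large $n$. Replacing $U'(\theta)$ by $U'(d)$ changes the average in (\ref{dec}) by at most $2|e|\log^2n$, and turns it into
\[
S'_{k,J}(d)+\bigl\langle\arctan(U'_{k+j}(d)+y_j)-\arctan U'_{k+j}(d)\bigr\rangle.
\]
Every term of the last average is positive, and at least half of the indices have $|U'_{k+j}(d)|\le2R$. By (\ref{sig}), that average is at least $c\min\{|e|u/J,1\}$. This dominates $2|e|\log^2n$, because $u/J\ge cu^{1/3}$ and $|e|\le u^{-\kappa}$. So (\ref{id}) holds.

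Suppose next that $|e|>u^{-\kappa}$. Then $y_j\ge cu^{1-\kappa}J^{-1-D}\ge cu^\kappa$. For $y>0$ we have $\pi/2-\arctan(x+y)\le C(1+|x|)/y$, as is seen by separating $|x|\le y/2$ from $|x|>y/2$. Hence the first arctangent in (\ref{dec}) averages to at least $\pi/2-C\ell^2u^{-\kappa}$. By concavity on $[0,\infty)$, the second averages to at most $\arctan\ell^2\le\pi/2-c\ell^{-2}$. Again (\ref{id}) holds.

Finally, $|S_{\tau,J}(\widehat d)|\le|S_{\tau,J}(d)|$, and $J^{-1/2}=o(\ell^{-2})$ since $J\ge c\log n$. Thus (\ref{true}) and (\ref{id}) give $|\widehat d-d|\le C\sqrt J/u\le Cr_n$. $\Box$

\medskip
Knowledge of $s$ can be dropped by Lepski's method \cite{Lepski}. Let $\overline J$ be the value of $\widehat J$ for $s=1$. For grid values $J\le\overline J$, put
\[
\Theta_J=\{\theta\in[0,D]:\ |S_{\tau,H}(\theta)|\le H^{-1/2}\log n\ \text{ for all grid values }H\in[J,\overline J]\}.
\]
These sets increase with $J$. Let $\widetilde d$ be the least point of the first nonempty one. Set $\widetilde d=0$ if all are empty or if $5\overline J>L$.

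\begin{corollary}
For every polynomial envelope with $s\ge1$, $\widetilde d-d=O_P(r_n\log n)$ uniformly over $\mathcal C$.
\end{corollary}

\noindent{\em Proof.} In Step 1, require also that $|S'_{k,H}(d)|\le\frac12H^{-1/2}\log n$ for all grid values $H\le Cu^{2/3}$, a range that includes $\overline J$ when $M\le bu$. By (\ref{dev}) this fails with probability $O(1/\log n+u\log n/L)=o(1)$, so (\ref{union}) is unchanged. Let $\widehat J\le\overline J$ correspond to the true $s$. Since $\omega_H\sqrt H$ decreases, (\ref{dec}) holds for every grid value $H\in[\widehat J,\overline J]$. Hence $d\in\Theta_{\widehat J}$, and so $\widetilde d\in\Theta_{\widehat J}$. Now apply (\ref{id}), noting that $\widehat J^{-1/2}\log n=o(\ell^{-2})$. $\Box$

\medskip
It remains to show that no method improves on $r_n$. We include finite variance as the case $\delta=2$, so that both columns of the table are compared over the same filters.

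\begin{theorem}\label{Tlow}
Let $f$ be a density with mean zero and finite Fisher information $I=\int(f')^2/f$. Assume either (A1), or finite variance with $\delta=2$. Fix $d_0\in[0,D)$ and $\varepsilon>0$. There is $\eta>0$ such that, for large $n$, there are two models satisfying (A2) and (A3), with shock density $f$ and memory parameters $d_0$ and $d_0+\eta r_n$, whose laws for $(P(t))_{0\le t\le n}$ are within $\varepsilon$ in total variation.

Consequently every estimator errs by at least $\eta r_n/2$, with probability at least $(1-\varepsilon)/2$, in one of the two models.
\end{theorem}

Symmetric stable laws have $I<\infty$. Indeed, they are Gaussian mixtures whose variance is positive stable \cite{SamT} and so has an integrable reciprocal, and Fisher information is convex. The proof hides the change of $d$ beyond lag $J_n$, which is a time--domain version of the Gaussian construction in \cite{GRS,Soulier}.

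\medskip
\noindent{\em Proof.}

{\em Step 1: the two models.} Take $\mu_i=m_i=0$ and $W$ independent of $Z$. It then suffices to compare the laws of $(X_1,\dots,X_n)$. Put $J=J_n-1$ and $h=\eta r_n$, with $\eta\le1/2$; note that $n^h\to1$. The first model is $X^0=(1-B)^{-d_0}Z$. The second, $X^1$, has
\[
d=d_0+h,\qquad a(B)=\sum_{j=0}^Jw_j(-h)B^j.
\]
The sequence $j\omega_j$ is unimodal. For large $n$ it exceeds $h$ at $j=1$, and also at $j=J$ because $J\omega_J>\sqrt J/u$. Hence $|a_j|\le h/j\le\omega_j$ for $1\le j\le J$. Also $a(1)\ge1-h(1+\log J)\to1$, so (A2) holds.

We have $(1-B)^{-h}a(B)=1+\sum_{j>J}c_jB^j$, where
\[
0\le c_j=\sum_{J<k\le j}|w_k(-h)|\,w_{j-k}(h)\le Chj^{h-1}.
\]
For the last bound, use $\sum_{k\ge1}|w_k(-h)|\le1$ when $k\le j/2$, and $\sum_{i\le j}w_i(h)\le Cj^h$ when $k>j/2$. Put
\[
V_t=\sum_{j>J}c_jZ_{t-j},\qquad\Gamma_t=X_t^1-X_t^0=(1-B)^{-d_0}V_t.
\]

{\em Step 2: their difference is a small predictable shift.} Define
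\begin{equation}\label{shift}
\widetilde V_t=\sum_{i=0}^{t-1}w_i(-d_0)\Gamma_{t-i}=V_t-\sum_{i\ge0}w_{t+i}(-d_0)\Gamma_{-i},\qquad1\le t\le n.
\end{equation}
Then $\Gamma_t=\sum_{k=1}^tw_{t-k}(d_0)\widetilde V_k$. So $X^1_1,\dots,X^1_n$ are obtained from $X^0_1,\dots,X_n^0$ by replacing $Z_t$ with $Z_t+\widetilde V_t$ for $1\le t\le n$. Each $\widetilde V_t$ depends only on shocks before time $t$.

We bound the Euclidean norm of $\widetilde V$ by the moment bound of Lemma \ref{Lsum}, which for $\delta=2$ holds by orthogonality. Write $(V_1,\dots,V_n)=\sum_{k<n}v_kZ_k$. Then $\|v_k\|\le ChJ^{-1/2}$ for all $k$, and $\|v_k\|\le Ch\sqrt n\,|k|^{h-1}$ for $k<-n$. Therefore
\[
\EE\|V\|\le Ch\bigl(nJ^{-\delta/2}+n^{1-\delta/2}\bigr)^{1/\delta}\le Chu/\sqrt J\le C\eta.
\]
The last sum in (\ref{shift}) vanishes if $d_0=0$, so let $d_0>0$. The coefficient of $Z_{t-j}$ in $\Gamma_t$ is zero for $j\le J$. For $j>J$ it is at most $Chj^{d_0+h-1}\log j$, by splitting the convolution at $j/2$. Hence $\EE|\Gamma_t|\le ChJ^{d_0-1+1/\delta}\log J$. By (\ref{wneg}),
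\[
\sum_{i\ge0}\Bigl(\sum_{t=1}^nw_{t+i}(-d_0)^2\Bigr)^{1/2}
\le C\sum_{i=1}^ni^{-1/2-d_0}+d_0\sqrt n\sum_{i\ge n}i^{-1-d_0}\le Cn^{1/2-d_0}.
\]
The last sum in (\ref{shift}) thus has expected norm at most $C\eta(J/n)^{d_0+1/\delta-1/2}\log J$, which tends to zero. We conclude that $\EE\|\widetilde V\|\le C\eta$, with $C$ independent of $\eta$.

{\em Step 3: such a shift cannot be detected.} Let $\zeta_t=\widetilde V_t$ if $\sum_{i\le t}\widetilde V_i^2\le\eta$, and $\zeta_t=0$ otherwise. Then $\sum_t\zeta_t^2\le\eta$, and $\Pr(\zeta\ne\widetilde V)\le C\sqrt\eta$ by Markov's inequality.

Condition on $(Z_k)_{k\le0}$ and put $x_t=Z_t+\zeta_t$. By recursion, $\zeta_t$ is a function of $x_1,\dots,x_{t-1}$, so $x$ has density $\prod_tf(x_t-\zeta_t)$. Since $\int((\sqrt f)')^2=I/4$, for $I\eta\le4$ we have
\[
\rho_t:=\int\sqrt{f(y-\zeta_t)f(y)}\,dy\ge1-I\zeta_t^2/8\ge\exp(-I\zeta_t^2/4).
\]
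Integrating over $x_n,\dots,x_1$ in turn gives
\[
\int\prod_t\rho_t^{-1}\sqrt{f(x_t-\zeta_t)f(x_t)}\;dx=1.
\]
As $\prod_t\rho_t\ge\exp(-I\eta/4)$, the Hellinger affinity of the conditional laws of $x$ and $(Z_1,\dots,Z_n)$ is at least $\exp(-I\eta/4)$. Their total variation distance is therefore at most $\sqrt{I\eta/2}$. The distance between the two models is at most $C\sqrt\eta+\sqrt{I\eta/2}$, which is below $\varepsilon$ for small $\eta$.

The last assertion follows because the events that an estimator is within less than $h/2$ of $d_0$, and of $d_0+h$, are disjoint. $\Box$

\section{Summary and Conclusions}

We have found the minimax rate for the memory exponent of periodic, log--stable volatility. It equals the Gaussian rate for a sample of size $n^{2/\delta}$. It is attained from the windowed volatility estimates, and it cannot be improved by continuous observation of the price or by knowledge of the shock distribution.

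For the index $\delta=1.6$ fitted in \cite{RSCR} and $s=2$, the error has order $n^{-1/2}$ instead of $n^{-2/5}$. For exponential envelopes it has order $n^{-5/8}\sqrt{\log n}$. In the exponential case the rate improves on that of \cite{KT} by the factor $(\log n)^{1/\delta-1/2}$. It allows observation noise, and needs a lower bound on $\lambda$ in place of a parametric model.

Theorems \ref{Tup} and \ref{Tlow}, with $d_0=0$, also show when the conclusion $z>1/2$ can be drawn. It can be drawn reliably if $z-1/2\gg r_n$, and no test can do so uniformly if $z-1/2\ll r_n$. By Proposition \ref{Pfa}, fluctuation analysis of the raw volatility can miss even a fixed $z>1/2$.

These results are asymptotic, and we have not tracked the constants, so they do not provide a new numerical estimate for the MIB30 sample. They assume that volatility is constant within a window and that its logarithm responds linearly to shocks. Envelopes with $s<1$ are not covered. Finally, the gain requires that the power--law tail is not cut off: if the shocks have finite variance and finite Fisher information, Theorem \ref{Tlow} restores the Gaussian limit.

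\end{document}
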